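\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\0{\bar 0}
\def\1{\bar 1}
\def\d{\delta}
\def\l{\lambda}
\def\g{\gamma}
\def\G{\Gamma}
\def\ZZ{\mathcal Z}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\cha}{char}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}
\title{A direct classification of irreducible alternative bimodules and superbimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Shestakov--Trushina classification of irreducible bimodules over arbitrary alternative algebras and over finite-dimensional alternative superalgebras over an algebraically closed field. It uses no structure theory of prime or simple alternative (super)algebras and no earlier description of their bimodules.
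\end{abstract}

\section{Introduction}

An algebra is alternative if its associator $(x,y,z)=(xy)z-x(yz)$ is an alternating function. The basic examples are associative algebras and Cayley--Dickson algebras; see \cite{ZSSS} for the general theory.

Bimodules over finite-dimensional alternative algebras were studied by R.~D.~Schafer \cite{Sch1} and N.~Jacobson \cite{Jac}. They found two kinds of irreducible bimodules that are not associative: regular bimodules of Cayley--Dickson algebras and Cayley bimodules of quaternion algebras. Simple alternative superalgebras were classified by E.~I.~Zel'manov and I.~P.~Shestakov \cite{ZSh,Sh97}. Their bimodules were studied by N.~A.~Pisarenko \cite{Pi} in characteristic other than $2$ and $3$, and by M.~C.~L\'opez-D\'{\i}az and Shestakov \cite{LDS} and M.~Trushina for two exceptional superalgebras of characteristic $3$.

Shestakov and Trushina \cite{ST} completed this work with two theorems. One describes the irreducible bimodules over alternative algebras of any dimension and characteristic \cite[Theorem 4.1]{ST}. The other does so for finite-dimensional superalgebras over an algebraically closed field \cite[Theorem 6.4]{ST}. Their proof reduces the problem to prime (super)algebras and one further family. It then relies on the structure theory of prime alternative algebras and superalgebras, on Shestakov's theorem about absolute zero divisors, and on the descriptions of bimodules just mentioned.

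\medskip
The purpose of this paper is to prove both theorems (Theorems \ref{even} and \ref{super} below) without those results. We ask only whether there is a nontrivial even idempotent. If there is, one Peirce argument, valid in every dimension and characteristic, shows that the bimodule is regular or Cayley (Section \ref{s:peirce}). For ordinary algebras an idempotent always appears after an extension of scalars (Section \ref{s:even}). For finite-dimensional superalgebras without one, the even part is local, and both the superalgebra and the bimodule can be computed directly (Section \ref{s:local}). The outside results we need are the textbook facts listed in Section \ref{s:known}. Even the classification of simple alternative algebras is not assumed: it is the case $V=\Reg A$ of Theorem \ref{even}.

Several ideas are borrowed. The Peirce method goes back to Albert \cite{Al}, and the closest recent work to Section \ref{s:peirce} is the coordinatization theorem of \cite{LSS}. Lemma \ref{ideals} adapts \cite[Lemmas 3.1, 3.2]{ST}, and Lemma \ref{nucleus} adapts arguments of \cite[Chapter 7]{ZSSS}. Lemma \ref{nil} is a weak substitute for the nilpotence theorem of \cite{Sh83}, proved in the spirit of Skosyrskii \cite{Sk}. The use of a large field is due to Amitsur, and the absorption of traces by alternating polynomials to Razmyslov and Zubrilin. Subspaces invariant under associators with odd elements were used in \cite{Sh97} and \cite[Section 6.3]{ST}.

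\section{Definitions and known results}

\subsection{Bimodules and superbimodules}

The ground field is $F$. A superalgebra $A=A_{\0}\oplus A_{\1}$ is \emph{alternative} if its Grassmann envelope is; ordinary algebras are the case $A_{\1}=0$. Ideals and subbimodules are graded, elements are homogeneous, and $[a,b]$ is the supercommutator. An identity of alternative algebras that is linear in the variables taking odd values passes to superalgebras by the sign rule: interchanging two odd symbols produces a factor $-1$. \emph{We display these signs only where they matter.}

An $A$-bimodule $V$ is \emph{alternative} if the split null extension $E=A\oplus V$, $V^2=0$, is alternative. All our bimodules are alternative. We call $V$ \emph{associative} if $(V,A,A)=0$, \emph{faithful} if the ideal $\Ann V=\{a\mid aV=Va=0\}$ is zero, and \emph{nontrivial} if $V_{\0}\ne0\ne V_{\1}$. \emph{Changing the parity} means interchanging $V_{\0}$ and $V_{\1}$ and replacing $av$ by $(-1)^{|a|}av$.

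Operators act on the right:
\[
vR_a=va,\qquad vL_a=(-1)^{|a||v|}av,\qquad v\d(a,b)=(v,a,b).
\]
Let $M=M(A)$ be the algebra of operators on $V$ generated by $1$ and all multiplications $L_a,R_a$. The \emph{centralizer} $\ZZ(V)$ consists of the operators that supercommute with $M$. If $V$ is irreducible, its nonzero homogeneous elements are bijective.

\subsection{Examples}\label{s:ex}

The regular bimodule is denoted by $\Reg A$. Put $F[\sqrt1\,]=F\oplus Fx$ with $x$ odd and $x^2=1$. A \emph{graded field} is a unital associative supercommutative superalgebra whose nonzero homogeneous elements are invertible. Its odd part is zero unless $\cha F=2$.

\smallskip
\emph{Cayley bimodules.} Let $H$ be a generalized quaternion algebra, or, in characteristic $2$, the algebra $M_2(Z)$ over a graded field, with the units $e_{12},e_{21}$ both even or both odd. Let $a\mapsto\bar a$ be its symplectic involution. A left $H$-module $L$ gives the bimodule $\Cay L$ with $v\cdot a=av$ and $a\cdot v=\bar av$. For $Z=F$ and odd units we write $H=M_{1|1}(F)$.

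\smallskip
\emph{Bimodules of dimension $1|1$.} If $A_{\1}=Fx$, let $V(p,q,r,s)=Fv_0\oplus Fv_1$, where $v_0$ is even, $v_1$ is odd, and
\[
v_0x=pv_1,\qquad xv_0=qv_1,\qquad v_1x=rv_0,\qquad xv_1=sv_0 .
\]
For $x^2=0$ put $V^\varepsilon(1|1)=V(1,\varepsilon,1,\varepsilon+1)$, where $\varepsilon^2+\varepsilon+1=0$. For $x^2=1$, Pisarenko's bimodules of types 1), 2), 3) are
\[
V(1,-2,0,-1),\qquad V(1,0,2,1),\qquad V\bigl(\tfrac{1+\alpha}{\beta},1,\beta,1-\alpha\bigr),
\]
where $\alpha\beta\neq0$ and $\alpha^2+\alpha\beta+\beta^2=1$.

\smallskip
\emph{The superalgebra $B(1|2)$}, $\cha F=3$, has basis $1,x,y$ with $x,y$ odd, $x^2=y^2=0$ and $xy=-yx=1$. For nonzero $\l,\mu\in F$, its bimodule $V_{\l,\mu}(3|3)$ has basis $v_iR_y^j$ ($i=0,1$; $j=0,1,2$), where $v_i$ has parity $i$. The action is given by $L_x=R_x$, $L_y=R_y$ and
\begin{equation}\label{33}
v_iR_y^3=\mu v_{1-i},\qquad v_iR_y^jR_x=\l v_{1-i}R_y^j+jv_iR_y^{j-1}.
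\end{equation}

\emph{The superalgebra $B(\G,D,\g)$}, $\cha F=3$, is built from an associative commutative algebra $\G$, a derivation $D\ne0$ and an element $\g\in\G$. It is $\G\oplus\G x$, where $\G x$ is an odd copy of $\G$, with
\begin{equation}\label{twist}
a(bx)=(bx)a=(ab)x,\qquad (ax)(bx)=\g ab+2D(a)b+aD(b).
\end{equation}
For $\l\in F$, extend $D$ to the split null extension $\G\oplus\G v$ of the regular bimodule by $D(v)=\l v$. The ideal $\G v\oplus(\G v)x$ of $B(\G\oplus\G v,D,\g)$ is a $B(\G,D,\g)$-bimodule, denoted by $B(\Reg\G,D+\l,\g)$. For $\l=0$ it is regular.

\subsection{Identities and classical theorems}\label{s:known}

The following identities hold in every alternative algebra \cite{BK,ZSSS}:
\begin{gather}
[ab,c]=a[b,c]+[a,c]b+3(a,b,c),\label{i1}\\
(ab,c,d)=a(b,c,d)+(a,c,d)b-(a,b,[c,d]),\label{i2}\\
[(a,b,c),d]=(ab,c,d)+(bc,a,d)+(ca,b,d),\label{i3}\\
((c,a,b),a,b)=[a,b](c,a,b),\label{i4}\\
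a(a,b,c)=(a,ba,c),\qquad (a,b,c)a=(a,ab,c),\label{i5}\\
a(b,c,d)+(a,b,c)d=(ab,c,d)-(a,bc,d)+(a,b,cd),\label{i6}\\
\d(a,b)=R_aR_b-R_{ab}=L_{ab}-L_bL_a=R_bL_a-L_aR_b.\label{i7}
\end{gather}
Any two elements generate an associative subalgebra (Artin), and a product of ideals is an ideal. For idempotents $e_1+e_2=1$ the Peirce components satisfy
\[
E_{ij}E_{jk}\subseteq E_{ik},\qquad E_{ij}E_{ij}\subseteq E_{ji},\qquad x^2=0\quad(x\in E_{ij},\ i\ne j),
\]
and all other products of components vanish \cite[Chapter III]{Sch2}. Generalized quaternion and Cayley--Dickson algebras over a field $K$ are the $K$-forms of $M_2$ and of Zorn's vector-matrix algebra, respectively. We also use four theorems.
\begin{itemize}
\item \emph{Kleinfeld} \cite[Chapter 7]{ZSSS}. In an alternative algebra $E$, every $[a,b]^4$ lies in the nucleus $\Nuc E=\{n\mid (n,E,E)=0\}$.
\item \emph{Shirshov} \cite[Chapter 5]{ZSSS}. An alternative nil algebra is locally nilpotent if it satisfies an identity that fails in some associative algebra. In particular, a finite-dimensional alternative nil algebra is nilpotent.
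\item \emph{Levitzki} \cite{Ro}. An associative algebra with a nonzero nil right ideal of bounded index has a nonzero nilpotent ideal.
\item \emph{Kaplansky} \cite{Ro}. A primitive associative PI-algebra is simple and finite-dimensional over its center.
\end{itemize}

\section{Reduction to the unital case and two lemmas}

From now on, \emph{$V$ is an irreducible faithful $A$-bimodule which is not associative.} Let an adjoined unit act identically on $V$. Then $A$ is a nonzero ideal of codimension at most $1$ in $A^\sharp=(F1\oplus A)/\Ann V$, and $A=A^\sharp$ if $A^\sharp$ is simple. In all proofs we replace $A$ by $A^\sharp$, so that $A$ and $V$ are unital.

\begin{Lem}\label{central}
If $c,d\in A$, $[c,d]\in F1$ and $(A,c,d)=0$, then $\d(c,d)\in\ZZ(V)$.
\end{Lem}
\begin{proof}
By \eqref{i2}, $\d(c,d)$ is a derivation of $E$, and it vanishes on $A$.
\end{proof}

\begin{Lem}\label{ideals}
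Let $I$ be a nonzero ideal of $A$.
\begin{itemize}
\item[(a)] $VI=IV=V$.
\item[(b)] If $u\in A_{\0}$ is nilpotent and $uI=Iu=0$, then $u=0$.
\end{itemize}
\end{Lem}
\begin{proof}
(a) The space $VI$ is a subbimodule. Suppose $VI=0$. Then $(V,I,A)=0$, and the linearization of \eqref{i5} gives $I(V,A,A)=0$. Thus the subbimodule $\{v\mid Iv=vI=0\}$ contains $(V,A,A)\ne0$. It must be $V$, which contradicts faithfulness. The case of $IV$ is symmetric.

(b) For $d\in I$ we have $[d,u]=(A,d,u)=0$, so $\d(d,u)=R_dR_u=\pm L_dL_u$ lies in $\ZZ(V)$. As $R_u$ is nilpotent, this operator is not surjective, so it is zero. By (a), $Vu=(VI)u=0$ and $uV=u(IV)=0$.
\end{proof}

\section{The case of a nontrivial idempotent}\label{s:peirce}

In this section the field and the dimensions are arbitrary.

\begin{Th}\label{peirce}
Suppose that $A_{\0}$ contains an idempotent $e_1\ne0,1$, and put $e_2=1-e_1$. Then $A$ is simple and, up to a change of parity, one of the following holds.
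\begin{itemize}
\item[(i)] $V\cong\Reg A$, and $A_{11},A_{22}$ are graded fields. After possibly interchanging the indices and passing to the opposite algebra, there are $x,y,z\in A_{12}$ with $x(yz)=e_1$ and $(yz)x=e_2$.
\item[(ii)] $A=M_2(Z)$ for a graded field $Z$, and $V\cong\Cay L$ for a minimal left ideal $L$. Here $\cha F=2$ unless $A_{\1}=0$.
\end{itemize}
\end{Th}

We begin with some formulas. An associator of three Peirce elements of $E$ vanishes unless all three lie in one $E_{ii}$ or two lie in one $E_{ij}$ with $i\ne j$. Indeed, in every other case they can be ordered so that both products in the associator are zero. For $x,y,z\in E_{12}$, $w\in E_{21}$, $a\in E_{11}$, $b\in E_{22}$, the Peirce rules give
\begin{equation}\label{p0}
(x,y,a)=(xy)a,\qquad (x,y,b)=-x(yb),\qquad (x,y,w)=(xy)w.
\end{equation}
Permuting the arguments of these associators and of $(x,y,z)$, we obtain
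\begin{gather}
(xy)a=(ax)y=x(ay),\qquad b(xy)=(xb)y=x(yb),\label{p1}\\
x(wy)=(xw)y+(xy)w,\label{p2}\\
x(yz)\in E_{11}\ \text{ and }\ (xy)z\in E_{22}\ \text{ are alternating in }x,y,z.\label{p3}
\end{gather}
By \emph{symmetry} we mean interchanging the indices or passing to the opposite algebra. The numbers above also refer to the symmetric formulas.

\begin{Lem}\label{corner}
The $A_{11}$-bimodule $V_{11}$ is associative. If it is nonzero, then it is irreducible, $V_{12}=V_{11}A_{12}$ and $V_{21}=A_{21}V_{11}$.
\end{Lem}
\begin{proof}
The set $\{s\in V_{11}\mid sA_{12}=A_{21}s=0\}$ is an $A$-subbimodule annihilated by $e_2$, so it is zero. It contains $(V_{11},A_{11},A_{11})$, because $E_{12}$ and $E_{21}$ are associative $E_{11}$-modules. This proves the first claim.

For the rest, it suffices to show that every $A_{11}$-subbimodule $S\subseteq V_{11}$ gives an $A$-subbimodule
\[
S+SA_{12}+A_{21}S+A_{21}SA_{12}.
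\]
Up to symmetry, only two kinds of products involve a nonzero associator. For these, \eqref{p1} gives $(SA_{12})A_{12}\subseteq A_{21}S$, and then \eqref{p2} gives
\[
A_{12}\bigl(A_{21}(SA_{12})\bigr)\subseteq SA_{12}+(A_{21}S)A_{21}\subseteq SA_{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{peirce}]
Put $T_{21}=V_{12}A_{12}$, $T_{12}=V_{21}A_{21}$ and $T=T_{12}+T_{21}$. If $T=0$, then \eqref{p0}, \eqref{p1} and \eqref{p3} show that $(V,A,A)$ is the sum of the spaces $(V_{ii},A_{ii},A_{ii})$, which vanish by Lemma \ref{corner}. Hence $T\ne0$. Consider the four spaces
\[
A_{12}T_{21},\qquad T_{21}A_{12},\qquad A_{21}T_{12},\qquad T_{12}A_{21},
\]
which the symmetries permute transitively.

\smallskip
\emph{Case 1: one of them is nonzero.} By symmetry and \eqref{p3}, we may assume that $\nu=v(yz)\ne0$ for some $v\in V_{12}$ and $y,z\in A_{12}$. After a change of parity, $\nu$ is even. For $x_i\in E_{12}$ and $a\in E_{11}$, formulas \eqref{p1} and \eqref{p3} give
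\[
a(x_1(x_2x_3))=(ax_1)(x_2x_3)=x_2(x_3(ax_1))=(x_2(x_3x_1))a=(x_1(x_2x_3))a.
\]
So the products $x_1(x_2x_3)$ with $x_1\in V_{12}$ span a nonzero subbimodule of $V_{11}$ that commutes with $A_{11}$. By Lemma \ref{corner},
\[
[V_{11},A_{11}]=0,\qquad V_{11}=\nu A_{11},\qquad V_{12}=\nu A_{12},\qquad V_{21}=A_{21}\nu .
\]
If $a\in A_{11}$ and $\nu a=0$, it follows that $a\in\Ann V=0$. Thus $\Reg A_{11}\cong V_{11}$, and $A_{11}$ is a graded field.

Write $v=\nu x$ with $x\in A_{12}$. Then $\nu=\nu(x(yz))$, so $x(yz)=e_1$. One of $x,y,z$ is even, and by \eqref{p3} we may assume that it is $x$. Put $w=yz$ and $\nu'=w\nu x\in V_{22}$; both are even. For $u\in A_{12}$, formulas \eqref{p2} and \eqref{p1} give
\begin{equation}\label{nu}
u\nu'=(uw)(\nu x)+(u(\nu x))w=\nu\bigl((uw)x+(ux)w\bigr)=\nu(u(wx)).
\end{equation}
In particular $x\nu'=\nu x\ne0$. Since $\nu'=(yz)(\nu x)$, the preceding paragraph applies to $V_{22}$ by symmetry. So $[V_{22},A_{22}]=0$ and $A_{22}$ is a graded field. The nonzero idempotent $wx$ must then be $e_2$.

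Now \eqref{nu} reads $u\nu'=\nu u$, and symmetrically $\nu'u'=u'\nu$ for $u'\in A_{21}$. Hence $c=\nu+\nu'$ commutes with $A$. For $u_1,u_2\in A_{12}$, by \eqref{p1},
\[
(c,u_1,u_2)=(\nu u_1)u_2-\nu'(u_1u_2)=(u_1u_2)\nu-(u_1u_2)\nu=0 .
\]
The same holds for $A_{21}$, so $(c,A,A)=0$. Thus $a\mapsto ca$ maps $\Reg A$ homomorphically onto $V$. Its kernel is an ideal $I$ with $VI=(cA)I=0$, so $I=0$. This proves (i), and $A$ is simple because $V$ is irreducible.

\smallskip
\emph{Case 2: all four spaces vanish.} Then $T$ is a subbimodule by \eqref{p1}. Hence $V_{11}=V_{22}=0$, and $V_{21}=V_{12}A_{12}$, $V_{12}=V_{21}A_{21}$ are both nonzero. Elements $x$ of $A_{12}$ or $A_{21}$ satisfy $L_x=-R_x$ on $V$.

For $a\in A_{ii}$ put $t(a)=L_a+R_a$. On each of $V_{12},V_{21}$ only one summand acts, so $t$ is injective on $A_{ii}$. By \eqref{p1}, $t(a)$ supercommutes with the multiplications by $A_{12}$ and $A_{21}$. The same formula shows that $E_{ii}$ acts supercommutatively on the products $E_{jk}E_{jk}$, $j\ne k$, and these span $V$. Therefore $t(a)\in\ZZ(V)$, and $t$ is a homomorphism on each $A_{ii}$. Let $Z$ be the supercommutative algebra generated by $t(A_{11})$ and $t(A_{22})$.

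Take $x\in A_{12}$ and $w\in A_{21}$. Substituting an element of $V_{12}$ for either outer variable in \eqref{p2}, we get, with signs,
\begin{equation}\label{sign}
R_xR_w=t(xw)=(-1)^{|x||w|}\,t(wx)\quad\text{on }V_{12}.
\end{equation}
The second equality then holds in $Z$. Thus $S+SA_{12}$ is a subbimodule for every $Z$-submodule $S\subseteq V_{12}$. So $V_{12}$ is irreducible over $Z$, and $Z$ is a graded field. The space $t(A_{12}A_{21})=t(A_{21}A_{12})$ is a nonzero ideal of both $t(A_{11})$ and $t(A_{22})$, hence of $Z$. It follows that $t(A_{11})=t(A_{22})=Z$ and that $xw=e_1$ for some $x,w$.

For $u_1,u_2\in A_{12}$ and $v\in V_{21}$ we have $(u_1u_2)v=-(u_1,v,u_2)=0$, since $V_{11}=V_{22}=0$. Hence $A_{12}^2=0$, and likewise $A_{21}^2=0$. So $A$ is associative by \eqref{p0}. The nonzero idempotent $wx$ equals $e_2$, and $A=M_2(Z)$ with $e_{12}=x$, $e_{21}=w$. If these are odd, \eqref{sign} gives $1=-1$. Thus either $A_{\1}=0$ or $\cha F=2$, and signs play no further role.

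By \eqref{sign}, $t(wax)=t(a)$ for $a\in A_{11}$. Together with $L=-R$ on $A_{12}+A_{21}$, this says that $L_a=R_{\bar a}$ for all $a\in A$. As $a+\bar a$ is central in $A$ and acts through $Z$, \eqref{i7} gives $\d(a,b)=R_aR_b-R_bR_a$, that is, $R_{ab}=R_bR_a$. So $(a,v)\mapsto va$ makes $V$ an irreducible left $A$-module, and (ii) follows.
\end{proof}

\section{The case $A_{\1}=0$}\label{s:even}

\begin{Th}\label{even}
Let $V$ be an irreducible faithful bimodule, not associative, over an alternative algebra $A$. The field and the dimensions are arbitrary. Then either
\begin{itemize}
\item $A$ is a Cayley--Dickson algebra over its center and $V\cong\Reg A$, or
\item $A$ is a generalized quaternion algebra over its center and $V\cong\Cay L$ for a minimal left ideal $L$.
\end{itemize}
\end{Th}

The next three lemmas produce an idempotent.

\begin{Lem}\label{nucleus}
The nucleus of $E$ commutes with $E$. In particular, $[a,b]^4$ is central in $E$ for all $a,b\in A$.
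\end{Lem}
\begin{proof}
For a nuclear element $n$ of any alternative algebra, \eqref{i6} gives
\begin{equation}\label{nuc}
n(x,y,z)=(nx,y,z)=(xn,y,z)=(x,y,z)n .
\end{equation}
So $[n,x]$ is nuclear, and $n$ commutes with associators. Since $x(x,y,z)$ is an associator by \eqref{i5}, we get $[n,x](x,y,z)=0$. Linearization gives $[n,u](x,y,z)=-[n,x](u,y,z)$, which is zero when $x$ is an associator. Put $C=[\Nuc E,E]$. We have shown that the ideal $CE=EC$ is annihilated on both sides by $((E,E,E),E,E)$.

Suppose $C\ne0$. A nonzero ideal of $E$ contains $V$, since otherwise it would annihilate $V$ and lie in $V$. Hence $((A,A,A),A,A)\subseteq\Ann V=0$: the associators of $A$ lie in $\Nuc A$.

Let $c=(x,y,z)$ be one of them. By \eqref{i5} and \eqref{nuc},
\[
c(x,u,w)=(x(x,u,w),y,z)=0\qquad(u,w\in A).
\]
So $c$ kills every associator of $A$ that has $x$, $y$ or $z$ as an argument. Expanding $a(x,y,z)$ by \eqref{i6}, we find $cAc=0$. The ideal of $A$ generated by the nuclear element $c$ is $AcA$, so $c$ annihilates it, and $c=0$ by Lemma \ref{ideals}(b). Thus $A$ is associative.

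By \eqref{i2}, $V\cap\Nuc E$ is now a proper subbimodule, hence zero. Therefore $\Nuc E\subseteq A$ and $[\Nuc E,V]=0$. For $m\in C$ we have $((mV,A,A),A,A)=0$ by \eqref{nuc}. Using $V\cap\Nuc E=0$ twice, we get $mV=0=Vm$. So $C=0$, a contradiction. The last assertion follows from Kleinfeld's theorem.
\end{proof}

\begin{Lem}\label{nil}
There is no nil ideal $I$ of $A$ such that $I$ satisfies $[x,y]^4=0$ and $A/I$ is associative and commutative.
\end{Lem}
\begin{proof}
Suppose there is. Choose $v,a,b$ with $v\d(a,b)\ne0$, and $W\in M$ with $v\d(a,b)W=v$. Let $B$ be the subalgebra generated by $1,a,b$ and the elements occurring in $W$. The cyclic $B$-bimodule generated by $v$ has an irreducible quotient, and $v\d(a,b)$ is nonzero there. Passing to this quotient and factoring out its annihilator, we may assume that $A$ is generated by finitely many elements $x_1,\dots,x_n$.

If $I=0$, each $\d(a,b)$ lies in $\ZZ(V)$ and has square zero by \eqref{i4}, so $V$ is associative. Hence $I\ne0$. By Lemma \ref{ideals}(b), all the ideals $I^{(0)}=I$, $I^{(j+1)}=(I^{(j)})^2$ are nonzero. Let $P_j$ be the algebra without unit generated by the $L_c,R_c$ with $c\in I^{(j)}$. Let $M_k$ be the span of the products of at most $k$ multiplications.

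\smallskip
\emph{Step 1: $M=M_k(F+P_0)$ for $k=n^2+2$.} Let $U$ be the unital universal multiplication algebra of the free alternative algebra on $x_1,\dots,x_n$, graded by degree. Let $Q\subseteq U$ be spanned by the $L_c,R_c$ with $c$ in the ideal generated by all commutators and associators. Relations \eqref{i7} and the skew-symmetry of $\d$ give $QU\subseteq UQ$, so $UQ$ is an ideal.

Work modulo $UQ$. Each $\d(a,b)$ is central by \eqref{i2} and has square zero by \eqref{i4}. Taking $d$ in \eqref{i2} to be the bimodule variable, we see that $\d(ab,c)$ lies in the ideal generated by $\d(b,c)$, $\d(a,c)$ and $\d(a,b)$. By induction on degree, the $\d(x_i,x_j)$ with $i<j$ generate an ideal containing all $\d(a,b)$. Modulo that ideal, $1$ and the operators $L_a$, $R_b$, $L_aR_b$ span everything. So $U/UQ$ is spanned by these operators multiplied by square-free monomials in the $\d(x_i,x_j)$.

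Thus $U=U_k+UQ$, where $U_k$ is defined like $M_k$. Since $Q$ lies in positive degrees, induction on degree gives $U=U_k(F+Q+Q^2+\cdots)$. Now map $U$ onto $M$.

\smallskip
\emph{Step 2: $P_0$ contains a nonzero right ideal of $M$.} For $c,d\in I^{(j)}$ and $a\in A$, identity \eqref{i3} gives
\[
(cd,a,v)=[(c,d,a),v]-(da,c,v)-(ac,d,v).
\]
So $\d(I^{(j+1)},A)\subseteq P_j$. By \eqref{i7}, for $c\in I^{(j+1)}$ and $a\in A$,
\[
R_cR_a,\qquad L_cL_a,\qquad R_cL_a-L_aR_c,\qquad L_cR_a-R_aL_c
\]
all lie in $P_j$. Let $S$ be the span of the $R_cL_d$ with $c,d\in I^{(k)}$, and let $j<k$. In a product from $S(F+P_{j+1})$ followed by $L_a$ or $R_a$, move the last factor to the left until it meets a factor of its own kind. This shows that $S(F+P_{j+1})M_1\subseteq P_j$. Applying this $k$ times gives $S^kM_k\subseteq P_0$. By Step 1, $S^kM\subseteq P_0$. Finally, $S^k\ne0$, because $VS=V$ by Lemma \ref{ideals}(a).

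\smallskip
Take $v$ with $vS^k\ne0$. Then $vS^kM=V$, so $v=vp$ for some $p\in P_0$. But $I\oplus V$ is a nil algebra satisfying $[x,y]^8=0$, so it is locally nilpotent by Shirshov's theorem. Hence $v=vp^m=0$ for large $m$, a contradiction.
\end{proof}

\begin{Lem}\label{idem}
If $F$ is algebraically closed and $\ZZ(V)=F$, then $A$ has an idempotent other than $0$ and $1$.
\end{Lem}
\begin{proof}
Suppose not. By Lemma \ref{nucleus}, $[x,y]^4\in F1$ for all $x,y\in A$. Let $B$ be the associative subalgebra generated by $1$ and any two elements, and let $\bar B$ be its quotient by the largest nil ideal. Idempotents lift, so $\bar B$ has only trivial ones.

Let $c\in\bar B$ with $c^2=0$, and let $x\in\bar B$. Then $(cx)^4c=[c,x]^4c=\l c$, where $\l=[c,x]^4\in F$. If $\l\ne0$, then $c\neq0$ and $f=\l^{-1}(cx)^4$ is an idempotent with $fc=c$, $cf=0$, which is impossible. So $(cx)^5=0$ for all $x$, and $c=0$ by Levitzki's theorem. Thus $\bar B$ has no nonzero nilpotent elements.

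If $p=[x,y]\ne0$ in $\bar B$, then $p^4$ is a nonzero scalar. Hence
\[
((x-\mu)p)^4=[x,(x-\mu)y]^4
\]
is a polynomial of degree $4$ in $\mu$ with scalar coefficients. At a root we get $(x-\mu)p=0$, so $x=\mu$ and $p=0$. Therefore $\bar B$ is commutative.

It follows that the nilpotent elements of $A$ form an ideal $I$ containing all commutators. The scalars $[x,y]^4$ are then zero. In the commutative algebra $A/I$ we have $3(c,a,b)=0$ by \eqref{i1}. Also $\d(a,b)$ is a derivation with square zero, by \eqref{i2} and \eqref{i4}, and applying it twice to $c^2$ gives $2(c,a,b)^2=0$. So $(c,a,b)^2=0$, and $A/I$ is associative. This contradicts Lemma \ref{nil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Choose an uncountable algebraically closed field $\Omega\supseteq F$ with $|\Omega|>\dim A+\dim V$. The cyclic bimodule $V\otimes\Omega$ has an irreducible quotient $V'$. Put $A'=(A\otimes\Omega)/\Ann V'$. Then $V$ embeds in $V'$ and $A$ embeds in $A'$, and they span these spaces over $\Omega$.

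An associative division algebra over $\Omega$ of dimension less than $|\Omega|$ equals $\Omega$: for a transcendental $t$, the elements $(t-\mu)^{-1}$, $\mu\in\Omega$, would be linearly independent. So $\ZZ(V')=\Omega$. By Lemma \ref{idem}, Theorem \ref{peirce} applies to $A'$, and the fields occurring there equal $\Omega$.

In case (ii), $A'=M_2(\Omega)$. In case (i), $(u_1u_2)w\in\Omega u_1+\Omega u_2$ for $u_i\in A'_{12}$ and $w\in A'_{21}$, by \eqref{p2}. For $u\in A'_{12}$ and $w\in A'_{21}$ the same formula gives
\[
u=x((yz)u)+(yz)(xu),\qquad w=(yz)(xw)-((yz)w)x .
\]
So $x,y,z$ span $A'_{12}$, and $yz,zx,xy$ span $A'_{21}$. By \eqref{p3} these are dual bases for the products in both orders. By \eqref{p2}, $(yz)(zx)=-z$, and cyclically. This is the multiplication table of Zorn's vector-matrix algebra.

It remains to descend to $F$. In both cases $\dim_\Omega V'<\infty$, and $M=M(A)$ is an $F$-subalgebra of $\End_\Omega V'$ which spans it, by Burnside's theorem. As $M$ acts faithfully and irreducibly on $V$, Kaplansky's theorem shows that $M$ is central simple over a field $K\subseteq\Omega$. Consequently $M\otimes_K\Omega=\End_\Omega V'$.

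Let $V'\cong\Reg A'$. Then $A$ is an $M$-submodule of $A'$, hence a $K$-subspace. Since $a\mapsto R_a$ embeds $A$ in $M$, we have $A\otimes_K\Omega=A'$. So $A$ is a Cayley--Dickson algebra over $K$. The irreducible $M$-modules $\Reg A$ and $V$ are isomorphic, because $M$ is simple Artinian.

Let $A'=M_2(\Omega)$, and let $t$ denote the trace. Here $L_a=t(a)-R_a$, and $a\mapsto R_a$ is an anti-isomorphism of $A'$ onto $\End_\Omega V'$. The preimage of $M$ is a quaternion algebra $H$ over $K$, and $H=CA$, where $C=F[t(A)]\subseteq K$. Clearly $V\cong\Cay L$ over $H$, so we need only show that $A=H$. Let $J$ be the $F$-span of the values in $A$ of the Capelli polynomial
\[
\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,y_0u_{\sigma1}y_1u_{\sigma2}y_2u_{\sigma3}y_3u_{\sigma4}y_4 .
\]
It is an ideal of $A$, nonzero because $A$ spans $M_2(\Omega)$. Replace each $u_i$ in turn by $au_ib$ and add the results. As $\dim A'=4$, this multiplies the value by the trace $t(a)t(b)$ of the operator $u\mapsto aub$. Hence $t(A)t(A)J\subseteq J$. Choose commutators $p,q\in A$ with $\tau=t(pq)\ne0$. Then $\tau=pq+qp$ lies in both $A$ and $t(A)$, so $\tau CJ\subseteq J$. But $\tau CJ$ is a nonzero ideal of the simple algebra $H$. Thus $H\subseteq J\subseteq A$.
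\end{proof}

\section{Finite-dimensional superalgebras}\label{s:local}

Now $F$ is algebraically closed and $\dim A<\infty$. We do not assume that $\dim V<\infty$; the next lemma supplies this when needed.

\begin{Lem}\label{finite}
Let an irreducible module $X$ be finitely generated over a finitely generated commutative unital algebra $Z$ of its even endomorphisms. Then $Z=F$ and $\dim X<\infty$.
\end{Lem}
\begin{proof}
If $0\ne z\in Z$, then $Xz=X$, so $z$ is invertible in $Z$ by the determinant trick. Thus $Z$ is a field, and $Z=F$ by the Nullstellensatz.
\end{proof}

In Sections \ref{s:N0} and \ref{s:N1}, $A_{\0}$ has no idempotents other than $0$ and $1$. Then $1$ and any two even elements generate a local associative algebra. So $A_{\0}=F1\oplus N$, where $N$ is the ideal of nilpotent elements. If $X\ne0$ is an $A_{\0}$-subbimodule of $A$, the split null extension $N\oplus X$ is nil, hence nilpotent, and therefore
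\begin{equation}\label{nak}
NX+XN\ne X.
\end{equation}

\subsection{The case $N=0$}\label{s:N0}

\begin{Prop}\label{N0}
If $N=0$, then, up to a change of parity and a choice of basis in $A_{\1}$, one of the following holds:
\begin{itemize}
\item $A=F1\oplus Fx$, $x^2=0$, and $V\cong V^\varepsilon(1|1)$;
\item $A=F[\sqrt1\,]$ and $V$ is of type \textup{1), 2)} or \textup{3)};
\item $\cha F=3$, $A=B(1|2)$, and $V\cong\Reg A$ or $V\cong V_{\l,\mu}(3|3)$.
\end{itemize}
\end{Prop}
\begin{proof}
The product of odd elements is a bilinear form, and $(x,y,z)=(xy)z-(yz)x$ is symmetric in $x,y,z\in A_{\1}$.

\smallskip
\emph{Suppose that the form is zero or $\dim A_{\1}=1$.} Then $A$ is associative, and the operators $\d(y,z)$ lie in $\ZZ(V)$ by Lemma \ref{central}. By \eqref{i7}, $M$ is spanned over the algebra they generate by $1$, $R_y$, $L_z$ and $R_yL_z$. So they are scalars and $\dim V<\infty$, by Lemma \ref{finite}. Some $\d(c,d)$ is nonzero. If the form is zero, then $\d(c,y)=R_cR_y=\pm L_yL_c$, so $R_c$ and $L_c$ are invertible and the functional $y\mapsto\d(c,y)$ is injective.

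Thus in either case $A_{\1}=Fx$, with $x^2=\kappa\in\{0,1\}$. For the scalar $\Delta=\d(x,x)\ne0$ we have
\[
(vx)x=(\kappa+\Delta)v,\quad x(xv)=(\kappa-\Delta)v,\quad x(vx)-(xv)x=(-1)^{|v|}\Delta v .
\]
A homogeneous eigenvector $v$ of $v\mapsto x(vx)$ therefore gives a subbimodule $Fv+Fvx+Fxv$. So both parts of $V$ are one-dimensional, and $V=V(p,q,r,s)$ with
\[
pr=\kappa+\Delta,\qquad qs=\kappa-\Delta,\qquad ps-qr=\Delta .
\]
If $\kappa=0$, rescale $x$ and $v_1$ so that $\Delta=p=1$; this gives $V^\varepsilon(1|1)$ with $\varepsilon=q$. Let $\kappa=1$. If $r=0$ or $q=0$, rescale $v_1$ so that $p=1$; this gives type 1) or 2), respectively. Otherwise make $q=1$; this gives type 3) with $\alpha=\Delta$ and $\beta=r$.

\smallskip
\emph{Suppose that the form is nonzero and $\dim A_{\1}\ge2$.} For independent $x,y$, the equality $(x,y,x)=(y,x,x)$ gives $x^2=0$ and $xy=2yx$. So the form is alternating and $\cha F=3$. Choose $x,y$ with $xy=1$. Then $(x,y,z)=(y,x,z)$ gives $z\in Fx+Fy$. Hence $A=B(1|2)$.

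For odd $u$, the map $[\,\cdot\,,u]$ is an odd derivation of $E$ by \eqref{i1}, and it vanishes on $A$. So $R_u-L_u\in\ZZ(V)$. This odd operator supercommutes with itself, so it has square zero and hence is zero. Put $X=R_x$ and $Y=R_y$. The equality $(v,x,y)=(v,y,x)$ becomes $YX-XY=1$. Thus $X^3$ and $Y^3$ commute with $X$ and $Y$, and $(X+Y)^3=X^3+Y^3$. Lemma \ref{finite}, applied to $F[X^6,Y^6]$, shows that $\dim V<\infty$.

If $X^3=Y^3=0$, take a homogeneous $v\ne0$ with $vX=0$. Then $v,vY,vY^2$ is a basis of $V$, and it behaves exactly as the basis $x,1,y$ of $\Reg A$.

Otherwise, replacing $x$ or $y$ by $x+y$ if necessary, we may assume that both cubes are nonzero. By Schur's lemma, $X^3=\l^3\sigma$ and $Y^3=\mu\sigma$, where $\l\mu\ne0$ and $\sigma$ is an odd operator commuting with $X,Y$, with $\sigma^2=1$. Then $(X-\l\sigma)^3=0$. Take an even $v_0\ne0$ in the kernel of $X-\l\sigma$ and put $v_1=v_0\sigma$. The six vectors $v_iY^j$ satisfy \eqref{33}, so they span $V$. They are independent because $X-\l\sigma$ sends $v_iY^j$ to $jv_iY^{j-1}$.
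\end{proof}

\subsection{The case $N\ne0$}\label{s:N1}

\begin{Prop}\label{N1}
If $N\ne0$, then $\cha F=3$, $A$ is simple, and $A\cong B(\G,D,\g)$, where $\G$ has no nonzero proper $D$-invariant ideals. Up to a change of parity, $V\cong\Reg A$ or $V\cong B(\Reg\G,D+\l,\g)$, where $\l$ is not an eigenvalue of $D$.
\end{Prop}
\begin{proof}
\emph{Step 1: $A$ is simple.} Let $I\ne A$ be a minimal ideal. Then $I_{\0}\subseteq N$. Applying \eqref{nak} to $I_{\1}$, or to $I_{\0}$ if $I_{\1}=0$, we get $I^2\ne I$. So $I^2=0$, and $I_{\0}=0$ by Lemma \ref{ideals}(b). Then $A_{\1}$ annihilates $I$, so $NI+IN$ is an ideal, which is zero by \eqref{nak}. Lemma \ref{ideals}(b) now gives $N=0$, a contradiction. Thus $A$ is simple, and in particular $A_{\1}\ne0$.

\smallskip
\emph{Step 2: $[A_{\0},A]=(A_{\0},A_{\0},A)=0$.} Put $R=NA_{\1}+A_{\1}N$, so that $R\ne A_{\1}$ by \eqref{nak}. Call a graded $A_{\0}$-subbimodule of $A$ \emph{stable} if it is invariant under all $\d(y,z)$ with $y,z\in A_{\1}$. By \eqref{i2}, such an operator is a derivation up to the term $(a,b,[y,z])$, in which $[y,z]$ is even. It follows that if $S$ is stable, then so is $SA_{\1}+A_{\1}S$.

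Let $S$ be the largest stable subspace of $N\oplus R$. For $s\in S_{\1}$ and $y,z\in A_{\1}$ we have $(sy)z=s(yz)+(s,y,z)\in R$. As $z$ is arbitrary and $R\ne A_{\1}$, this forces $sy\in N$. Then $(ys)z=y(sz)+(s,y,z)\in R$, so $ys\in N$ too. Hence $SA_{\1}+A_{\1}S$ lies in $N\oplus R$, and therefore in $S$. So $S$ is a proper ideal, and $S=0$.

Let $C$ be the $A_{\0}$-subbimodule generated by $[A_{\0},A]$ and $(A_{\0},A_{\0},A)$. It lies in $N\oplus R$. Modulo $C$, each $\d(y,z)$ obeys the Leibniz rule on products with an even factor, and associators of $A_{\0}$ act as zero. So $\d(y,z)$ maps the generators of $C$ into $C$, and hence preserves $C$. Thus $C\subseteq S=0$.

\smallskip
\emph{Step 3: the multiplication.} Put $\G=A_{\0}$. Since $S=0$, the ideal $N$ is not stable. So $(a,y,x)\notin N$ for some $a\in N$ and odd $x,y$. By \eqref{i1} and Step 2, $3(a,y,x)=0$, so $\cha F=3$. For $u=ay\in NA_{\1}$, the product $ux$ is invertible. For odd $z$, the equality $(u,x,z)=(u,z,x)$ gives $(ux)z\in\G x+NA_{\1}$. So $A_{\1}=\G x$ by Nakayama's lemma.

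Put $\g=x^2$ and $D=-\d(x,x)$. Let $\G'$ be any $D$-invariant associative commutative subalgebra of $E_{\0}$ with $\G\subseteq\G'$ and $[\G',x]=(\G',\G',x)=0$. We claim that \eqref{twist} holds for $a,b\in\G'$. By \eqref{i2}, $D$ is a derivation of $\G'$, and
\[
(a,x,bx)=-(bx,a,x)=-b(x,a,x)=2D(a)b .
\]
Also $x(bx)=\g b-(x,x,b)=\g b+D(b)$. Now $(ax)(bx)=a(x(bx))+(a,x,bx)$ gives the second formula in \eqref{twist}, and the first is clear.

Take $\G'=\G$. By \eqref{twist}, $(a,bx,cx)=2D(a)bc$. So every proper $D$-invariant ideal of $\G$ is stable, hence zero. In particular, $D(a_0)$ is invertible for some $a_0\in N$. If $bx=0$, then $D(b)=(bx)x-x(bx)=0$. So the annihilator of $x$ in $\G$ is $D$-invariant, hence zero. Therefore $A\cong B(\G,D,\g)$.

\smallskip
\emph{Step 4: the bimodule.} For $a,b\in\G$, the maps $\d(a,b)$ and $[\,\cdot\,,a]$ are derivations of $E$ vanishing on $A$, so they act in $\ZZ(V)$. Both are nilpotent, the first by \eqref{i4} and the second because $a\in F1+N$. Hence $(V,\G,\G)=[V,\G]=0$.

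By \eqref{i2} and \eqref{i1}, the maps $\theta_b=\d(b,x)$, $b\in\G$, and $\eta=[\,\cdot\,,x]$ are odd derivations of $E$. They vanish on $\G$ and send $x$ into $\G$; specifically, $x\theta_b=D(b)$. If $\theta$ is any of them and $v\in V$, then
\[
(v,b,x)\theta=-(v\theta,b,x),\qquad [v,x]\theta=-[v\theta,x].
\]
So on $V$ they span a finite-dimensional space of anticommuting operators with square zero. Their common kernel $W\subseteq V$ is therefore nonzero, and after a change of parity $W_{\0}\ne0$. Clearly $W\G\subseteq W$. Moreover $W$ is $D$-invariant, since for $w\in W$
\[
(w,x,x)\theta=(w,x,x\theta)-(w,x\theta,x)=0 .
\]
Thus Step 3 applies to $\G'=\G\oplus W_{\0}$. By \eqref{twist}, every $D$-invariant $\G$-submodule $W'$ of $W_{\0}$ gives a subbimodule $W'+W'x$. So $V=W_{\0}+W_{\0}x$, and $W_{\0}$ is irreducible under $\G$ and $D$.

The derivations $D,D^3,D^9,\dots$ are linearly dependent on $\G$. So some nontrivial linear combination $f(D)$ of them is a derivation of $\G'$ vanishing on $\G$. On $W_{\0}$ it commutes with $\G$ and $D$. Since $W_{\0}=\sum_kD^k(\G w)$ for any $0\ne w\in W_{\0}$, this module is finitely generated over $F[f(D)]$. By Lemma \ref{finite} it is finite-dimensional. Take $0\ne v\in W_{\0}$ with $D(v)=\l v$.

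Then $W_{\0}=\G v$, and \eqref{twist} shows that $V$ is a homomorphic image of $B(\Reg\G,D+\l,\g)$. The annihilator of $v$ in $\G$ is $D$-invariant, hence zero. If $(bv)x=0$, applying $\theta_{a_0}$ gives $D(a_0)bv=0$, so $b=0$. The homomorphism is therefore bijective. Finally, if $D(c)=\l c$ with $0\ne c\in\G$, then the ideal $\G c$ is $D$-invariant, so $c$ is invertible. Replacing $v$ by $c^{-1}v$ makes $\l=0$, and then $V\cong\Reg A$.
\end{proof}

\subsection{The classification}

We now drop the assumption that $A$ has a unit.

\begin{Th}\label{super}
Let $A$ be a finite-dimensional alternative superalgebra over an algebraically closed field $F$, and let $V$ be a nontrivial irreducible faithful $A$-bimodule which is not associative. Up to a change of parity and a choice of generators of $A$, either $A=Fx$ or $F1\oplus Fx$ with $x$ odd, $x^2=0$ and $V\cong V^\varepsilon(1|1)$, or $A$ is simple and one of the following holds:
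\begin{itemize}
\item $V\cong\Reg A$;
\item $A=F[\sqrt1\,]$, and $V$ is of type \textup{1), 2)} or \textup{3)};
\item $\cha F=3$, $A=B(1|2)$, and $V\cong V_{\l,\mu}(3|3)$;
\item $\cha F=3$, $A=B(\G,D,\g)$, and $V\cong B(\Reg\G,D+\l,\g)$, where $\l$ is not an eigenvalue of $D$;
\item $\cha F=2$, $A=M_{1|1}(F)$, and $V\cong\Cay L$ for a minimal graded left ideal $L$;
\item $\cha F=2$, $A=M_2(F)\otimes F[\sqrt1\,]$, and $V\cong(\Cay L)\otimes F[\sqrt1\,]$ for a minimal left ideal $L$ of $M_2(F)$.
\end{itemize}
\end{Th}
\begin{proof}
Since $V$ is nontrivial and irreducible, $A_{\1}\ne0$. If $A^\sharp$ has no even idempotent other than $0$ and $1$, apply Propositions \ref{N0} and \ref{N1}. The only non-simple $A^\sharp$ found there is $F1\oplus Fx$ with $x^2=0$, and then $A=Fx$ or $A=A^\sharp$.

Otherwise apply Theorem \ref{peirce}. In its case (ii), $\cha F=2$ and the finite-dimensional graded field $Z$ is $F$ or $F[\sqrt1\,]$. If $Z=F$, the units $e_{12},e_{21}$ are odd and $A=M_{1|1}(F)$. If $Z=F[\sqrt1\,]$, we can make them even by multiplying by the odd generator of $Z$, which gives the last case.
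\end{proof}

\end{document}
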